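\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{propabc}[thmabc]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Zask}{\mathsf{Z}^{\mathsf{ask}}}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\ARel}{ARel}
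\DeclareMathOperator{\SRel}{SRel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ask}{ask}
\DeclareMathOperator{\supp}{supp}

\title{Disjoint supports, matrices of rank one, and average sizes of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  We give a short proof of a theorem of Carnevale and Rossmann: the linear
  relations attached to an admissible partial colouring of a grid preserve
  the ask zeta functions of rectangular, alternating, and symmetric matrices,
  even after these are embedded into an arbitrary larger module.
  The rectangular case comes down to the fact that the support of a matrix of
  rank one is a subgrid. The other two cases follow from it by a single
  calculation with block matrices.
  We also show that admissibility is necessary if the conclusion is to hold
  for all choices of unit coefficients.
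\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: relations that averages do not detect}

For $d>1$, the average size of the kernel of a $d\times d$ matrix over a
finite quotient of a discrete valuation ring (DVR) does not change when the
matrix is required to have trace zero \cite[\S 5]{Ros}.
Carnevale and Rossmann \cite[Thm~A]{CR} extended this fact to a large class of
systems of linear relations, described by colouring the positions of a matrix.

Their proof, the only earlier one known to us, occupies
\cite[\S\S 2--3, 5--7]{CR}.
It starts from a $\fP$-adic integral, studies Fitting ideals of modules over
polynomial rings, and establishes a constant rank theorem for coherent
families of module representations.
The hypotheses of that theorem are then verified by a game of column
deletions, with separate strategies for rectangular, alternating, and
symmetric matrices.
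In this article, we prove the same theorem by elementary linear algebra.
The complete argument is contained in \S\S\ref{s:orbits}--\ref{s:rel};
it involves no recursion and uses no result from the literature.

\subsection{Background: ask zeta functions}
\label{ss:background}

Matrices act on row vectors from the right.
If $R$ is a finite commutative ring and $L\subset\Mat_{m\times n}(R)$ is a
submodule, put
\[
  \ask(L) := \frac{1}{\card L}\sum_{a\in L}\card{\Ker(a)}.
\]
We fix a compact DVR $\fO$ of any characteristic, with maximal ideal $\fP$ and
residue field $\fK$ of size $q$.
For a submodule $L\subset\Mat_{m\times n}(\fO)$, reducing all entries modulo
$\fP^k$ produces a module $L_k$ of matrices over $\fO/\fP^k$.
Following \cite{Ros}, we call
\[
  \Zask_L(T) := \sum_{k=0}^\infty \ask(L_k)\,T^k
\]
the \textbf{ask zeta function} of $L$.
We write $\Alt_m(\fO)$ and $\Sym_m(\fO)$ for the modules of alternating and of
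symmetric $m\times m$ matrices.
Here $s$ is \textbf{alternating} if $ysy^\top=0$ for all $y$ or, equivalently,
if $s^\top=-s$ and the diagonal of $s$ vanishes.

\subsection{Partial colourings and their relation modules}

All notions in this subsection are taken from \cite[\S 1.3]{CR}.
Fix $d,e\ge 1$ and write $[d]=\{1,\dotsc,d\}$.

\paragraph{Colourings.}
A \textbf{partial colouring} $\cA=(A_c)_{c\in\cC}$ of $[d]\times[e]$ consists
of pairwise disjoint subsets $A_c\subset[d]\times[e]$, its
\textbf{colour classes}.
Empty classes affect none of the definitions below, so we discard them.
Cells outside all colour classes are \textbf{blank}.
Products $I\times J$ with $I\subset[d]$ and $J\subset[e]$ are called
\textbf{subgrids}.

\begin{defn}
  We call $\cA$ \textbf{admissible} if no non-empty subgrid is a union of
  colour classes.
\end{defn}

In \cite{CR}, a subgrid is called colour-closed if it contains each colour
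class that it meets, and admissibility asks for a blank cell in each non-empty
colour-closed subgrid.
This is the same condition, because a subgrid is a union of colour classes
precisely when it is colour-closed and has no blank cell.

\paragraph{Relation modules.}
Let $u\in\Mat_{d\times e}(\fO)$ be a matrix all of whose entries are units.
Each colour $c$ defines a linear form
$f_c(b):=\sum_{(i,j)\in A_c}u_{ij}b_{ij}$, and we put
\[
  \Rel(\cA,u) := \bigl\{ b\in\Mat_{d\times e}(\fO) :
  f_c(b)=0 \text{ for all } c\in\cC \bigr\}.
\]
Let $\ARel(\cA,u)\subset\Alt_{d+e}(\fO)$ and
$\SRel(\cA,u)\subset\Sym_{d+e}(\fO)$ consist of the matrices whose top right
$d\times e$ block lies in $\Rel(\cA,u)$.
Thus $\cA$ and $u$ give rise to three pairs of modules
$M'\subset M\subset\Mat_{m\times n}(\fO)$:
\begin{equation}
  \label{eq:table}
  \begin{array}{l|c|cc}
    \text{type} & (m,n) & M & M' \\ \hline
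    \text{rectangular} & (d,e) & \Mat_{d\times e}(\fO) & \Rel(\cA,u)\\
    \text{alternating} & (d+e,d+e) & \Alt_{d+e}(\fO) & \ARel(\cA,u)\\
    \text{symmetric} & (d+e,d+e) & \Sym_{d+e}(\fO) & \SRel(\cA,u)
  \end{array}
\end{equation}

\begin{ex}
  Take $d=e$, let the diagonal be the only colour class, and let all
  $u_{ij}=1$. Then $\Rel(\cA,u)$ is the module of traceless matrices.
  The diagonal is a subgrid only when $d=1$, so $\cA$ is admissible for $d>1$.
\end{ex}

\subsection{Results I: equal orbits and equal zeta functions}

Our goal is the main theorem of \cite{CR}.

\begin{thmabc}[{Carnevale and Rossmann \cite[Thm~A]{CR}}]
  \label{thm:main}
  Suppose that $\cA$ is admissible, and let $M'\subset M$ be any of the three
  pairs in \eqref{eq:table}.
  Fix increasing injections $\rho\colon[m]\to[\tilde m]$ and
  $\sigma\colon[n]\to[\tilde n]$.
  For $a\in\Mat_{m\times n}(\fO)$, let $\tilde a$ be the
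  $\tilde m\times\tilde n$ matrix with $a_{ij}$ in position
  $(\rho(i),\sigma(j))$ and zeros elsewhere.
  Then every submodule $N\subset\Mat_{\tilde m\times\tilde n}(\fO)$ satisfies
  \[
    \Zask_{\widetilde{M}+N}(T) = \Zask_{\widetilde{M'}+N}(T).
  \]
\end{thmabc}

By \cite[\S 5]{Ros}, the ask zeta function of $\Mat_{d\times e}(\fO)$ is
$\frac{1-q^{-e}T}{(1-T)(1-q^{d-e}T)}$, while $\Alt_m(\fO)$ and $\Sym_m(\fO)$
have the same ask zeta functions as $\Mat_{m\times(m-1)}(\fO)$ and
$\Mat_{m\times m}(\fO)$, respectively.
Theorem~\ref{thm:main} therefore determines $\Zask_{M'}(T)$ for all three
types; these formulae are \cite[Cors~B--D]{CR}.

The \textbf{orbit} of a vector $x$ under a module of matrices $L$ is the
module $xL:=\{xa:a\in L\}$.
We obtain Theorem~\ref{thm:main} from the following statement.

\begin{propabc}
  \label{prop:orbits}
  If $\cA$ is admissible, then each pair in \eqref{eq:table} satisfies
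  $xM'=xM$ for all $x\in\fO^m$.
\end{propabc}

\paragraph{Orbits in earlier work.}
The formula expressing $\ask(L)$ in terms of orbits (Lemma~\ref{lem:count})
goes back to Linial and Weitz \cite{LW}; we use it in the form of
\cite[Lemma~2.1]{Ros}.
The idea of comparing the orbits of $M'$ and $M$ is due to Carnevale and
Rossmann. Their ``orbital subrepresentations'' encode equality of orbits
for vectors without zero entries, and they observe that this property survives
embeddings and sums \cite[\S\S 3.1, 3.3]{CR}.
Our contribution is the direct proof of Proposition~\ref{prop:orbits} in
\S\S\ref{ss:rect}--\ref{ss:blocks}, which takes the place of
\cite[\S\S 5--7]{CR}.

\paragraph{Transitive spaces.}
A space $L$ of complex matrices is called transitive if $xL$ is the entire
target space whenever $x\ne0$.
By a criterion of Azoff \cite{Azo} (see the introduction of \cite{DMR}), this
holds if and only if the annihilator of $L$ under the trace pairing contains
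no matrix of rank one.
Our proof of Lemma~\ref{lem:rect} applies the duality argument behind this
criterion over $\fK$.
It explains where admissibility comes from: the support of a matrix of rank
one is a non-empty subgrid, whereas the support of a linear combination of the
$f_c$ is a union of colour classes.

\subsection{Results II: necessity and more general colourings}

Carnevale and Rossmann leave open whether a non-admissible colouring can
satisfy $\Zask_{\Rel(\cA,u)}(T)=\Zask_{\Mat_{d\times e}(\fO)}(T)$ for every
$u$; see the end of \cite[\S 1.4]{CR}.
Our approach shows that it cannot.

\begin{propabc}
  \label{prop:converse}
  Suppose that $\cA$ is not admissible and that all $u_{ij}=1$.
  Then each pair in \eqref{eq:table} satisfies $\ask(M'_1)>\ask(M_1)$.
\end{propabc}

In \cite[\S 7.7]{CR}, Theorem~\ref{thm:main} is derived from a more technical
theorem whose hypotheses refer to the game mentioned above.
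For completeness, we show in \S\ref{ss:games} that our method also yields that
theorem.
We do not discuss \cite[Thm~E]{CR}, a separate result on free nilpotent groups.

\subsection{Outline}

In \S\ref{s:orbits}, we recall why orbits determine ask zeta functions.
In \S\ref{s:rel}, we prove Proposition~\ref{prop:orbits} and then
Theorem~\ref{thm:main}.
The two complements in \S\ref{s:more} are not needed for these proofs.

\subsection*{\textit{Notation}}

A bar denotes reduction modulo $\fP$.
The \textbf{support} $\supp(\cdot)$ of a vector or matrix is the set of
positions of its non-zero entries.
A vector over $\fO$ is \textbf{primitive} if at least one of its entries is a
unit.
As $\fO$ is a DVR, every vector is a scalar multiple of a primitive one.

\section{Average sizes of kernels and orbits}
\label{s:orbits}

\begin{lemma}[{\cite{LW}; \cite[Lemma~2.1]{Ros}}]
  \label{lem:count}
  Let $R$ be a finite commutative ring and let $L\subset\Mat_{m\times n}(R)$
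  be a submodule. Then $\ask(L)=\sum_{x\in R^m}\card{xL}^{-1}$.
\end{lemma}
\begin{proof}
  The number of pairs $(x,a)\in R^m\times L$ with $xa=0$ is
  $\card L\cdot\ask(L)$.
  For fixed $x$, the matrices $a$ that occur form the kernel of the surjection
  $L\to xL$, $a\mapsto xa$, so there are $\card L/\card{xL}$ of them.
\end{proof}

For $L\subset\Mat_{m\times n}(\fO)$ and $x\in\fO^m$, the orbit of
$x\bmod\fP^k$ under $L_k$ is the reduction of $xL$ modulo $\fP^k$.
Hence, by Lemma~\ref{lem:count}, the map $x\mapsto xL$ on $\fO^m$ determines
$\Zask_L(T)$.

\section{Orbits of relation modules}
\label{s:rel}

Throughout this section, $\cA$ is admissible.

\subsection{Rectangular matrices}
\label{ss:rect}

\begin{lemma}
  \label{lem:rect}
  If $v\in\fO^d$ is primitive, then $v\Rel(\cA,u)=\fO^e$.
\end{lemma}
\begin{proof}
  Given $z\in\fO^e$, we have to solve the linear system
  \[
    \sum_{i=1}^d v_ib_{ij}=z_j \quad (j\in[e]),
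    \qquad\qquad
    f_c(b)=0 \quad (c\in\cC)
  \]
  in the unknowns $b_{ij}$.
  It suffices to show that the $e+\card\cC$ linear forms on the left-hand
  sides are linearly independent modulo $\fP$.
  Indeed, the coefficient matrix then has a minor of order $e+\card\cC$ which
  is a unit, so the system is soluble over $\fO$ for every right-hand side.

  Suppose that
  $\sum_j y_j\sum_i\bar v_ib_{ij}=\sum_c\lambda_c\bar f_c(b)$ as linear forms,
  where $y_j,\lambda_c\in\fK$.
  The coefficient of $b_{ij}$ on the left is $\bar v_iy_j$.
  On the right, it is $\lambda_c\bar u_{ij}$ if $(i,j)\in A_c$, and zero if
  $(i,j)$ is blank.
  Since all $\bar u_{ij}$ are non-zero, it follows that
  \[
    \supp(\bar v)\times\supp(y) \;=\; \bigcup_{\lambda_c\ne0}A_c.
  \]
  By admissibility, this set is empty.
  As $\supp(\bar v)$ and the $A_c$ are non-empty, all $y_j$ and all
  $\lambda_c$ vanish.
\end{proof}

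\subsection{Block matrices and a proof of Proposition~\ref{prop:orbits}}
\label{ss:blocks}

By scaling, we may assume that $x$ is primitive.
Lemma~\ref{lem:rect} then settles the rectangular type.
We treat the other two types together; the sign $\pm$ is $-$ for alternating
and $+$ for symmetric matrices.

Write $x=(v,w)\in\fO^d\times\fO^e$.
Interchanging the two blocks of coordinates replaces the top right block $b$
of a matrix in $M$ by $\pm b^\top$.
It thus replaces $\cA$ and $u$ by their transposes, which preserves
admissibility.
We may therefore assume that $v$ is primitive.
Let $s\in M$. Since $M'\subset M$, we only need to show that $xs\in xM'$.

\paragraph{The last $e$ coordinates.}
For $b\in\Rel(\cA,u)$, we have
\[
  s_b:=\begin{bmatrix}0&b\\ \pm b^\top&0\end{bmatrix}\in M'
  \qquad\text{and}\qquad
  xs_b=(\pm wb^\top,\,vb).
\]
By Lemma~\ref{lem:rect}, we can choose $b$ so that $xs_b$ and $xs$ agree in
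their last $e$ coordinates.
Replacing $s$ by $s-s_b$, we may assume that $xs=(z,0)$ with $z\in\fO^d$.

\paragraph{The first $d$ coordinates.}
As $v$ is primitive, $w=vp$ for some $p\in\Mat_{d\times e}(\fO)$.
The $d\times(d+e)$ matrix $P:=\begin{bmatrix}1_d&p\end{bmatrix}$ then
satisfies $vP=x$.
The $d\times d$ matrix $a:=PsP^\top$ is alternating if $s$ is alternating, and
symmetric if $s$ is symmetric. Moreover,
\[
  va=xsP^\top=(z,0)P^\top=z.
\]
Hence
$xs=(z,0)=x\left[\begin{smallmatrix}a&0\\0&0\end{smallmatrix}\right]\in xM'$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof}

Let $x\in\fO^{\tilde m}$ and put $x':=(x_{\rho(1)},\dotsc,x_{\rho(m)})$.
For $a\in\Mat_{m\times n}(\fO)$, the vector $x\tilde a$ has the entries of
$x'a$ in positions $\sigma(1),\dotsc,\sigma(n)$ and zeros elsewhere.
Proposition~\ref{prop:orbits} gives $x'M=x'M'$, whence
$x\widetilde M=x\widetilde{M'}$ and
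\[
  x(\widetilde M+N)=x\widetilde M+xN=x\widetilde{M'}+xN=x(\widetilde{M'}+N).
\]
By \S\ref{s:orbits}, the modules $\widetilde M+N$ and $\widetilde{M'}+N$ have
the same ask zeta function.
\qed

\section{Admissibility revisited}
\label{s:more}

\subsection{Proof of Proposition~\ref{prop:converse}}

Let $I\times J$ be a non-empty subgrid which is a union of colour classes, and
let $v\in\fO^d$ and $w\in\fO^e$ be the indicator vectors of $I$ and $J$.
As all $u_{ij}=1$,
\[
  vbw^\top=\sum_{A_c\subset I\times J}f_c(b)
  \qquad\text{for all } b\in\Mat_{d\times e}(\fO).
\]
For the rectangular type, put $x=v$ and $y=w$; otherwise, put $x=(v,0)$ and
$y=(0,w)$.
Then $xsy^\top=0$ for all $s\in M'$.
On the other hand, $xsy^\top=1$ if $s\in M$ is chosen so that its top right
$d\times e$ block is the elementary matrix of a cell of $I\times J$.
Thus $\bar xM'_1\subsetneq\bar xM_1$.
Since every orbit under $M'_1$ is contained in the corresponding orbit under
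$M_1$, Lemma~\ref{lem:count} gives $\ask(M'_1)>\ask(M_1)$.
\qed

\subsection{Board games}
\label{ss:games}

We now express the setting of \cite[\S\S 7.1--7.2]{CR} in terms of matrices
over $\fO$.

\paragraph{Setup.}
Let $g_1,\dotsc,g_t\in\Mat_{m\times n}(\fO)$ have pairwise disjoint supports
$G_1,\dotsc,G_t$, and suppose that their non-zero entries are units.
Let $(B_c)_{c\in\cC}$ be pairwise disjoint non-empty subsets of $[t]$, and let
$u_1,\dotsc,u_t\in\fO^\times$.
In this subsection, $M$ denotes the span of the $g_k$, and
\[
  M':=\Bigl\{\sum_{k=1}^t\xi_kg_k \;:\; \xi\in\fO^t,\
  \sum_{k\in B_c}u_k\xi_k=0\text{ for all }c\in\cC\Bigr\}.
\]

\paragraph{Moves.}
Let $H\subset[m]$ and $J\subset[n]$.
An \textbf{$H$-move} removes a column $j$ from $J$.
It is allowed if there are $i$ and $k$ with $G_k\cap(H\times J)=\{(i,j)\}$
such that either
\begin{itemize}
\item[(a)] $k$ belongs to no $B_c$, or
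\item[(b)] some $B_c$ contains both $k$ and an index $k'$ with
  $G_{k'}\cap(H\times J)=\varnothing$.
\end{itemize}
The colouring $(B_c)_{c\in\cC}$ is \textbf{admissible of level $\ell$} if, for
each non-empty $H\subset[m]$, some $J\subset[n]$ with $\card J\ge n-\ell$ can
be emptied by a sequence of $H$-moves.

\begin{prop}[{Cf.\ \cite[\S 7.7]{CR}}]
  \label{prop:games}
  Suppose that $(B_c)_{c\in\cC}$ is admissible of level $\ell$ and that every
  orbit $xM$ has rank at most $n-\ell$.
  Then $xM'=xM$ for all $x\in\fO^m$, and the conclusion of
  Theorem~\ref{thm:main} holds for $M'\subset M$.
\end{prop}
\begin{proof}
  We may assume that $x$ is primitive.
  Choose $J$ as above for $H=\supp(\bar x)$.
  We claim that the linear forms $\sum_k(xg_k)_j\,\xi_k$ (for $j\in J$) and
  $\sum_{k\in B_c}u_k\xi_k$ (for $c\in\cC$) are linearly independent modulo
  $\fP$.
  A linear relation among them amounts to a vector $y\in\fK^n$ with
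  $\supp(y)\subset J$ and scalars $\lambda_c\in\fK$ such that
  \begin{equation}
    \label{eq:dependence}
    \bar x\bar g_ky^\top=
    \begin{cases}
      \lambda_c\bar u_k, & \text{if } k\in B_c,\\
      0, & \text{if $k$ belongs to no $B_c$.}
    \end{cases}
  \end{equation}
  Suppose that $\supp(y)\subset J'$ and that an $H$-move removes $j$ from $J'$
  by means of $i$ and $k$.
  In case (b), we have $\bar x\bar g_{k'}y^\top=0$ and hence $\lambda_c=0$.
  In both cases, \eqref{eq:dependence} therefore gives
  $0=\bar x\bar g_ky^\top=\bar x_i(\bar g_k)_{ij}\,y_j$, so that
  $\supp(y)\subset J'\setminus\{j\}$.
  As $J$ can be emptied, $y=0$, and all $\lambda_c$ vanish by
  \eqref{eq:dependence}. This proves the claim.

  As in Lemma~\ref{lem:rect}, it follows that the coordinate projection
  $\fO^n\to\fO^J$ maps $xM'$ onto $\fO^J$.
  The module $xM\supset xM'$ is free of rank at most $\card J$ and also maps
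  onto $\fO^J$, so the projection is injective on $xM$.
  Hence $xM'=xM$.
  The argument in \S\ref{ss:proof} now applies unchanged.
\end{proof}

The theorem in \cite[\S 7.7]{CR} assumes that the ambient family is constant
of rank $\ell$.
Part of that assumption is that, for a vector of variables $X$, all minors of
order greater than $n-\ell$ of the matrix with rows $Xg_1,\dotsc,Xg_t$ vanish.
This implies our bound on the ranks of orbits, so that theorem follows from
Proposition~\ref{prop:games}.

\end{document}
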